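\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\mathcal P}
\newcommand{\q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\GL}{{\rm GL}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Gt}{\widetilde{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp and uniform strong boundedness of ${\rm SL}_2(R)$ for rings of S-algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
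Let $R$ be a ring of S-algebraic integers with infinitely many units, and let $\Delta_k$ be the largest diameter of ${\rm SL}_2(R)$ with respect to $k$ generating conjugacy classes. Trost proved $2k\leq\Delta_k\leq C(R)k$ with an inexplicit constant $C(R)$. We prove $4k\leq\Delta_k\leq 7k+8$ for every $R$, and show that both slopes are optimal. If $2$ is invertible in $R$, we determine $\Delta_k$ for $k\geq2$ with an error of at most two. For a class of rings including all those that contain $\Z[i,1/10]$, we obtain the exact value $\Delta_k=4k$ for $k\geq 3$. The main tool is a local-global principle for products of five or more conjugacy classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\OO_S$ be the ring of S-algebraic integers in a number field $K$ of degree $d$. We assume throughout that $R$ has infinitely many units. The group $\SL(R)$ then shares several finiteness properties with arithmetic Chevalley groups of higher rank. Its congruence kernel is finite \cite{Serre}, and it is boundedly generated by elementary matrices \cite{Morris}, even with a bound independent of $R$ \cite{MRS}.

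This paper concerns generation by conjugacy classes. K\k{e}dra, Libman and Martin \cite{KLM} introduced the supremum $\Delta_k(G)$ of the diameters of a group $G$ with respect to at most $k$ generating conjugacy classes, and called $G$ \emph{strongly bounded} if $\Delta_k(G)<\infty$ for all $k$. They proved this for ${\rm SL}_n$, $n\geq3$, over rings of integers of class number one. The case of $\SL$ is due to Trost. To state his result, let $r_1$ and $r_2$ be the numbers of unramified and of ramified primes of $R$ of norm $2$, and let $v(R)$ be the larger of $r_1+2r_2$ and the number of primes of norm $3$.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{Trost}}]\label{old}
No set of fewer than $v(R)$ elements normally generates $\SL(R)$. There is a constant $C(R)$ such that $2k\leq\Delta_k(\SL(R))\leq C(R)k$ for all $k\geq\max\{1,v(R)\}$.
\end{theorem}

The constant $C(R)$ comes from G\"odel's compactness theorem and from a finite quotient that depends on $R$. For many root systems $\Phi$ of rank at least two, Trost \cite{TrostStab} later obtained bounds of the form $(Ck+D(K))\cdot{\rm rank}(\Phi)$. That work does not cover $\SL$, for which we know of no improvement of Theorem~\ref{old} in the literature.

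Our first result removes the dependence on $R$. It also finds the best slope, both for a fixed ring and uniformly over all rings. We call $R$ \emph{totally imaginary} if $S=\emptyset$ and $K$ has no real embedding.

\begin{theorem}\label{main}
Let $k\geq\max\{1,v(R)\}$. Then
\[
4k\leq\Delta_k(\SL(R))\leq
\begin{cases}
\min\{7k,\,4k+5d\}+2&\text{if $R$ is not totally imaginary,}\\
\min\{7k,\,4k+6d\}+8&\text{if $R$ is totally imaginary.}
\end{cases}
\]
For every $k\geq1$ there is a ring $R$, not totally imaginary, with $\Delta_k(\SL(R))\geq 7k$.
\end{theorem}

Once $2$ is inverted, the constant term can be located as well. The primes of norm $5$ play no role in Theorem~\ref{old}, but they appear here.

\begin{theorem}\label{odd}
Assume that $2\in R^*$, and let $f$ be the number of primes of $R$ of norm $5$. Then for all $k\geq\max\{2,v(R)\}$,
\[
4k+2\min\{k,f\}\leq\Delta_k(\SL(R))\leq 4k+2\min\{k,f\}+2.
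\]
\end{theorem}

For example, for $k\geq 2$ the number $\Delta_k$ lies between $4k+2$ and $4k+4$ for $\Z[1/2]$, and between $4k$ and $4k+2$ for $\Z[1/10]$. If $R$ has suitable units, we can close the remaining gap.

\begin{theorem}\label{exact}
Assume that $R$ contains $1/2$, a square root of $-1$, and a unit $\theta$ such that $\theta^4-1$ is a unit. Then $\Delta_k(\SL(R))=4k$ for all $k\geq3$.
\end{theorem}

This applies to every $R$ containing $\Z[i,1/10]$, with $\theta=1+i$, and to every $R$ containing $\Z[\zeta_8,1/2]$, with $\theta=\zeta_8$. Finally, for an arbitrary ring and each individual generating set, the diameter is almost determined by the finite quotients.

\begin{theorem}\label{finite}
Let $T$ be a finite normally generating subset of $\SL(R)$, and let $D(T)$ be the supremum of the diameters of the finite quotients of $\SL(R)$ with respect to the conjugacy classes of $T$. Then the diameter $\|\SL(R)\|_T$ satisfies
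\[
D(T)\leq\|\SL(R)\|_T\leq\max\{D(T),6\}+2.
\]
\end{theorem}

All these results are unconditional. The idea of comparing an arithmetic group with its completion goes back to Avni and Meiri \cite{AM}, and it was applied to $\Delta_k$ in \cite{TrostStab}. There one spends a number of extra factors on covering a congruence subgroup. We instead solve the equation with the factors that the local solution already has. Our Theorem~\ref{LG} says that a triangular matrix with distinct eigenvalues lies in a product of five or more non-central classes as soon as it does so in a suitable completion. Such a triangular matrix can be made from two conjugates of any non-central element and its inverse, by a classical trick which also appears in \cite{TrostDich}. This is the source of the summand $2$.

The arithmetic input is of the kind familiar from bounded generation \cite{CW,MRS}: one needs primes modulo which a given multiplicative group is large. We find them by the method of Gupta and Murty \cite{GM}, using the Bombieri--Vinogradov theorem of Murty and Petersen \cite{MP}.

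Section~\ref{sec_def} fixes notation. Section~\ref{sec_upper} derives the upper bounds from the local-global principle and two local statements, which are proved in Sections~\ref{sec_LG} and~\ref{sec_local}. Section~\ref{sec_lower} contains the lower bounds.

\section{Basic definitions and notions}\label{sec_def}

\begin{definition}
Let $G$ be a group, $A\in G$ and $T\subset G$.
\begin{enumerate}
\item We write $[A]$ for the conjugacy class of $A$. For $|e|\leq n$ and $e\equiv n\bmod 2$ we set
\[
W_A(n,e):=[A]^{(n+e)/2}\,[A^{-1}]^{(n-e)/2}.
\]
We call the $n$ factors $[A^{\pm1}]$ the \emph{letters} of this product. Their order is irrelevant, since conjugacy classes commute as subsets of $G$.
\item We write $\|g\|_T$ for the least number of conjugates of elements of $T\cup T^{-1}$ with product $g$, and $\|G\|_T:=\sup_g\|g\|_T$.
\item $\Delta_k(G)$ is the supremum of $\|G\|_T$ over all normally generating sets $T$ with $|T|\leq k$.
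\end{enumerate}
\end{definition}

We use the matrices
\[
E(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
E_{21}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
h(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Thus $J^2=-I$ and $JE(x)J^{-1}=E_{21}(-x)$. For a non-zero prime $\p$ of $R$, let $q_\p=|R/\p|$ be its norm, let $R_\p\subset K_\p$ be the completions, and put $G_\p=\SL(R_\p)$. The group $\Gamma:=\SL(R)$ is dense in $\Gb:=\prod_\p G_\p$.

Put $H_\p=R/\p^2$ if $q_\p=2$, $H_\p=R/\p$ if $q_\p=3$, and $H_\p=0$ otherwise. By the local computations in \cite[Section~5.1]{Trost}, there is a homomorphism $\chi_\p:G_\p\to H_\p$ sending $E(x)$ and $E_{21}(-x)$ to the class of $x$, and its kernel $G_\p^0$ is the closed commutator subgroup. Together these maps give $\chi:\Gb\to H:=\prod_\p H_\p$. The finite group $H$ has exponent dividing $12$. Its minimal number of generators is $v(R)$, and that of its $2$-part is $r_1+2r_2$.

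\begin{definition}
A finite set $T\subset\Gamma$ is \emph{admissible} if $\chi(T)$ generates $H$ and, for every $\p$, some element of $T$ is non-scalar modulo $\p$.
\end{definition}

Finite normally generating sets are clearly admissible. The converse will follow from Section~\ref{sec_upper}.

We call a unit $\lambda\in R_\p^*$ \emph{regular} if $\lambda^2-1$ is a unit. Regular squares exist unless $q_\p\in\{2,3,5\}$. Part (3) of the next lemma is the familiar Gauss decomposition with prescribed diagonal, as in \cite{Sourour}.

\begin{lemma}\label{split}
Let $A\in G_\p$ have trace $t$ and be non-scalar modulo $\p$.
\begin{enumerate}
\item $A$ is conjugate under $\GL(R_\p)$ to $E(t)J$. Under $G_\p$ it is conjugate to a matrix whose lower left entry is a unit and whose upper left entry is any prescribed element of $R_\p$.
\item If $\lambda$ is a regular square, then $h(\lambda)\in W_A(2,0)$ and $h(-\lambda)\in W_A(2,\pm2)$.
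\item If $\lambda,\lambda'$ are regular, then $[h(\lambda)][h(\lambda')]$ contains every $g\in G_\p$ with upper left entry $\lambda\lambda'$. In particular it contains every $g$ that is non-scalar modulo $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a vector $\mathbf v$ such that $\mathbf v,A\mathbf v$ is a basis modulo $\p$. In this basis $A$ becomes $E(t)J$. Rescaling the second vector gives a basis of determinant one in which the lower left entry $c$ is a unit. Conjugation by $E(z)$ then adds $zc$ to the upper left entry.

For regular $\lambda$, the class $[h(\lambda)]$ contains all upper and lower triangular matrices with the same diagonal. It is stable under inversion and under $\GL(R_\p)$. So in (2) we may take $A=E(t)J$. For any unit $\lambda$, conjugation by ${\rm diag}(\lambda,1)$ takes $A$ to $A_\lambda:=E(\lambda t)h(\lambda)J$, and $A_\lambda\in[A]$ if $\lambda$ is a square. Now
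\begin{equation}\label{ylambda}
Y_\lambda:=A_\lambda A^{-1}=\begin{pmatrix}\lambda&t(1-\lambda)\\0&\lambda^{-1}\end{pmatrix},
\qquad A_\lambda\cdot JE(t)=-E(\lambda t)h(\lambda)E(t),
\end{equation}
which gives (2). For (3), write $g=E_{21}(x)h(\lambda)\cdot h(\lambda')E(y)$.
\end{proof}

\begin{lemma}\label{smooth}
Let $F$ be a field of characteristic different from $2$, and suppose that $g_1,\dots,g_n\in\SL(F)$ do not all commute. Then the differential of $(h_1,\dots,h_n)\mapsto\prod_i h_ig_ih_i^{-1}$ at the identity is surjective.
\end{lemma}

\begin{proof}
After translation, its image is $\sum_i{\rm Ad}(g_1\cdots g_{i-1})(1-{\rm Ad}\,g_i)\mathfrak{sl}_2$. A matrix $Z\in\mathfrak{sl}_2$ orthogonal to this space for the trace form commutes with $g_1$, hence with $g_2$, and so on. If $Z\neq0$, then $Z$ is not scalar, and all $g_i$ lie in the commutative algebra $F[Z]$.
\end{proof}

For totally imaginary rings we need the metaplectic group. Let $\mu$ be the group of roots of unity of $K$, let $w=|\mu|$, and let $(\ ,\ )_v$ be the $\mu$-valued Hilbert symbol at a place $v$. For a matrix $g$ with bottom row $(c,c')$, put $\xi(g)=c$ if $c\neq0$ and $\xi(g)=c'$ otherwise. We use the following facts, due to Kubota \cite{Kubota}; see also \cite[Section~0.1]{KP}. The formula
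\begin{equation}\label{cocycle}
\sigma_\p(g,g')=\left(\frac{\xi(gg')}{\xi(g)},\frac{\xi(gg')}{\xi(g')\det g}\right)_\p
\end{equation}
is the cocycle of a topological central extension of $\GL(K_\p)$ by $\mu$, whose elements we write as pairs $(g,\zeta)$. Let $\widetilde G_\p$ be the preimage of $G_\p$. If $\p\nmid w$, there is a homomorphic section $g\mapsto(g,s_\p(g))$ over $G_\p$, and $s_\p(g)=1$ whenever the lower left entry of $g$ is zero or a unit.

\begin{definition}
If $R$ is not totally imaginary, put $\Gt=\Gb$. Otherwise let $\Gt$ be the central extension of $\Gb$ by $\mu$ with cocycle $\prod_{\p\mid w}\sigma_\p$. Equivalently, it is the quotient of $\prod_{\p\mid w}\widetilde G_\p\times\prod_{\p\nmid w}G_\p$ obtained by multiplying the $\mu$-coordinates. In this case we embed $\Gamma$ in $\Gt$ by
\[
g\mapsto\Bigl(g,\prod_{\p\nmid w}s_\p(g)^{-1}\Bigr).
\]
\end{definition}

The last map is a homomorphism by Hilbert reciprocity. The group $\Gt$ is profinite. The element $-I$ is central in it, because the groups $\SL(K_\p)$ are perfect.

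\section{The proofs of the upper bounds}\label{sec_upper}

We first state three results whose proofs are postponed. The first is the local-global principle.

\begin{theorem}\label{LG}
Let $U\in\Gamma$ be upper triangular with upper left entry $u\neq\pm1$. Let $A_1,\dots,A_n\in\Gamma$ be non-central, where $n\geq5$. If $U\in[A_1]\cdots[A_n]$ holds in $\Gt$, then it holds in $\Gamma$.
\end{theorem}

\begin{proposition}\label{local}
Let $A\in G_\p$ be non-scalar modulo $\p$. If $q_\p=3$, assume also that $\chi_\p(A)\neq0$. Then $W_A(n,e)=A^eG_\p^0$ in each of the following cases:
\begin{enumerate}
\item $q_\p$ is odd, $q_\p\neq5$, $n=4$ and $e\in\{0,\pm4\}$;
\item $n\geq6$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{centre}
Let $\p$ lie over a prime divisor $p$ of $w$, and let $\mu(p)$ be the Sylow $p$-subgroup of $\mu$. Let $A\in\widetilde G_\p$ be non-scalar modulo $\p$.
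\begin{enumerate}
\item If $p$ is odd, then $W_A(2,0)$ contains a coset of $\mu(p)$. If moreover $q_\p\geq7$, so does $W_A(2,\pm2)$.
\item If $p=2$ and $K_\p\neq\Q_2$, then $W_A(4,0)$ contains a coset of $\mu(2)$.
\item If $K_\p=\Q_2$, so that $\mu=\{\pm1\}$, then $\widetilde G_\p$ has a linear character $\psi_\p$ which is non-trivial on $\mu$ and satisfies $\psi_\p^4=(-1)^{\chi_\p}$.
\end{enumerate}
\end{proposition}

Theorem~\ref{LG} lets us pass from $\Gt$ to $\Gamma$ at the cost of two factors.

\begin{proposition}\label{transfer}
Let $T\subset\Gamma$ and $D\geq6$. If every element of $\Gamma$ has $T$-norm at most $D$ in $\Gt$, then $\|\Gamma\|_T\leq D+2$.
\end{proposition}

\begin{proof}
The set $T$ contains a non-central element $A$. After conjugation, its first column $(a,c)^T$ has $c\neq0$. Choose a unit $\epsilon\equiv1\bmod cR$ of infinite order, and put $z=a(1-\epsilon^2)/c\in R$. The conjugate $A'=E(z)h(\epsilon)Ah(\epsilon)^{-1}E(-z)$ has first column $\epsilon^{-2}(a,c)^T$. Hence $U:=A'^{-1}A$ is upper triangular with upper left entry $\epsilon^2\neq\pm1$, and $\|U\|_T\leq2$.

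Let $g\in\Gamma$. We may assume that $g\neq I$ and $g\notin T$. The hypothesis, applied to $gU$, gives
\begin{equation}\label{word}
U\in[g^{-1}][A_1]\cdots[A_m]
\end{equation}
in $\Gt$, with $A_i\in T\cup T^{-1}$ and $m\leq D$. We may assume that no $A_i$ is $I$ and at most one is $-I$. If $g=-I$, then none is $-I$. So at most one class in \eqref{word} is central. While fewer than five of the classes are non-central, append $[A][A^{-1}]$. If anything is appended, we end with at most seven classes in total, so still $m\leq D$. By Theorem~\ref{LG}, applied to $U$ or $-U$, the relation \eqref{word} holds in $\Gamma$. Hence $\|g\|_T\leq m+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The first inequality is clear. For the second we may assume $D(T)<\infty$. Modulo every open normal subgroup of $\Gt$, each $g\in\Gamma$ lies in the $T$-ball of radius $D(T)$ in $\Gt$. This ball is compact, so it contains $g$. Now apply Proposition~\ref{transfer}.
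\end{proof}

\begin{proposition}\label{completion}
Let $T=\{A_1,\dots,A_k\}$ be admissible. Then $\|\Gt\|_T$ is at most
\begin{enumerate}
\item $\min\{7k,4k+5d\}$ if $R$ is not totally imaginary;
\item $4k+2\min\{k,f\}$ if $2\in R^*$, where $f$ is the number of primes of norm $5$;
\item $\min\{7k,4k+6d\}+6$ if $R$ is totally imaginary.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a set $I_0$ of $r_1+2r_2$ indices such that the $\chi(A_i)$, $i\in I_0$, project to generators of the $2$-part of $H$. For every $\p$ choose an index $i(\p)$ such that $A_{i(\p)}$ satisfies the hypothesis of Proposition~\ref{local}. If $q_\p=2$, we can and do take $i(\p)\in I_0$. Let $I_1$ be the set of the indices $i(\p)$ for the following primes: those of even norm at least $4$, those of norm $5$, and, if $R$ is totally imaginary, one chosen prime over each odd $p\mid w$.

Let $g\in\Gt$. By the Chinese Remainder Theorem we can write $\chi(g)=\sum_ie_i\chi(A_i)$, with $|e_i|\leq6$ for $i\in I_0$ and $e_i\in\{0,\pm4\}$ for $i\notin I_0$. For $i\in I_0$, let $n_i\in\{6,7\}$ have the parity of $e_i$. Put $n_i=6$ for $i\in I_1\setminus I_0$, and $n_i=4$ for the remaining $i$. Consider
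\[
W=\prod_{i=1}^kW_{A_i}(n_i,e_i)\subset\Gt.
\]
Its image in $\Gb$ is the direct product of the corresponding subsets of the groups $G_\p$. By Proposition~\ref{local}, applied to $A_{i(\p)}$, each of these is a full coset of $G_\p^0$. So the image of $W$ contains the image of $g$.

The number of letters is at most $\min\{7k,4k+3|I_0|+2|I_1|\}$. If there are $r'$ primes of even norm at least $4$, then $r_1+2r_2+2r'\leq d$. There are at most $d$ primes of norm $5$. Since $\varphi(w)\leq d$, there are at most $d/2$ odd primes $p\mid w$. Thus $3|I_0|+2|I_1|$ is at most $6d$, and at most $5d$ if $R$ is not totally imaginary. This proves (1). If $2\in R^*$, then $R$ is not totally imaginary, $I_0=\emptyset$ and $|I_1|\leq\min\{k,f\}$. This proves (2).

For (3) we must reach every lift of the image of $g$. Assume first that $2$ does not split completely in $K$. For each $p\mid w$ consider one prime $\p\mid p$: the chosen one if $p$ is odd, and one with $K_\p\neq\Q_2$ if $p=2$. It suffices to find two disjoint groups among the letters of $A_{i(\p)}$, one as in Proposition~\ref{local} and one as in Proposition~\ref{centre}. Then the local product in $\widetilde G_\p$ contains a coset of $\mu(p)$ above each point of its image, and $g\in W$ because $\mu=\prod_p\mu(p)$.

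If $p$ is odd and $q_\p\geq7$, such groups exist already. Indeed, among six letters there are four with exponent sum in $\{0,\pm4\}$, and the other two form the second group. If $q_\p\in\{3,5\}$, we append two letters with exponent sum zero. This happens for at most one $p$, since a field with a prime of norm $3$ has no root of unity of order $5$. For $p=2$ we append four letters with exponent sum zero. In total we have added at most six letters.

Now let $2$ split completely, so that $\mu=\{\pm1\}$. Then $\psi=\prod_{\p\mid2}\psi_\p$ is a character of $\Gt$ that is non-trivial on $\mu$, and $\psi^4$ comes from a non-trivial character of the $2$-part of $H$. So $\psi(A_j)^{12}=\psi(A_j)^4=-1$ for some $j\in I_0$. Choose $e_j'=e_j\pm12$ with $6\leq|e_j'|\leq12$, and form $W'$ by replacing $(n_j,e_j)$ with $(|e_j'|,e_j')$. Both $W$ and $W'$ contain a lift of the image of $g$, and $\psi$ takes opposite constant values on them. Hence $g\in W\cup W'$. We have used at most $12$ letters of $A_j$ where our count allowed $7$.
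\end{proof}

Propositions~\ref{transfer} and~\ref{completion} give the upper bounds in Theorems~\ref{main} and~\ref{odd}. They also show that \emph{every admissible set normally generates $\Gamma$}. For Theorem~\ref{exact} we avoid the two extra factors by applying Theorem~\ref{LG} twice.

\begin{proof}[Proof of the upper bound in Theorem~\ref{exact}]
Here $\Gt=\Gb$. Let $T$ be normally generating with $|T|\leq k$. List its non-central elements as $A_1,\dots,A_k$, with repetitions if necessary. Put $U=h(\theta^2)$ and $W=\prod_iW_{A_i}(2,0)$. Then $W=W^{-1}$ is a product of $2k\geq6$ non-central classes. By Lemma~\ref{split}(2), the corresponding set $W_\p\subset G_\p$ contains $h(\lambda)$ for every regular square $\lambda\in R_\p^*$. In particular $U\in W_\p$ for all $\p$, so $U\in W$ by Theorem~\ref{LG}.

Let $g\in\Gamma$. Whether or not $g$ is scalar modulo $\p$, it has a conjugate in $G_\p$ with upper left entry $a\equiv\pm1\bmod\p$. As $q_\p$ is odd and $-1$ is a square, $a\theta^{-2}$ is a square. It is regular because $\theta^4-1$ is a unit. Lemma~\ref{split}(3) gives $g\in[U]W_\p$, that is, $U\in[g]W_\p$. Theorem~\ref{LG} now yields $U\in[g]W$ in $\Gamma$; for central $g$ we apply it to $gU$. Therefore $g\in[U]W\subset W^2$, and $\|g\|_T\leq4k$.
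\end{proof}

\section{Sieves, Hilbert symbols and the proof of Theorem~\ref{LG}}\label{sec_LG}

\subsection{Two divisibility conditions}

We will reduce Theorem~\ref{LG} to the following lemma.

\begin{lemma}\label{arith}
Let $\Sigma$ be a finite set of primes of $R$ containing those that divide $w$, and let $x_\p,y_\p\in K_\p^*$ for $\p\in\Sigma$. If $R$ is totally imaginary, assume that $\prod_{\p\in\Sigma}(x_\p,y_\p)_\p=1$. Then there are $x,y\in K^*$, arbitrarily close to $x_\p,y_\p$ for all $\p\in\Sigma$, such that
\begin{equation}\label{four}
x,\quad y,\quad\frac{y-1}{x},\quad\frac{x-1}{y}
\end{equation}
lie in $R_\p$ for all $\p\notin\Sigma$.
\end{lemma}

Its proof uses the following theorem.

\begin{theorem}[Murty--Petersen \cite{MP}]\label{BV}
Let $M/K$ be a Galois extension of number fields with group $G$. Let $\mathcal C\subset G$ be a conjugacy class that meets an abelian subgroup with fixed field $M_0$, and let $D>\max\{[M_0:\Q]-2,2\}$. Let $\pi_{\mathcal C}(X;m,a)$ count the unramified primes $\q$ of $K$ with Frobenius class $\mathcal C$, norm $N\q\leq X$ and $N\q\equiv a\bmod m$. Then for every $B>0$,
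\[
\sum_{\substack{m\leq X^{1/D}\\ M\cap\Q(\zeta_m)=\Q}}\ \max_{(a,m)=1}\left|\pi_{\mathcal C}(X;m,a)-\frac{|\mathcal C|}{|G|}\frac{{\rm li}\,X}{\varphi(m)}\right|\ll_{M,D,B}\frac{X}{(\log X)^B}.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{arith}]
\emph{Step 1: preliminary choices.} Let $S'$ consist of $S$ and the real places. The Hilbert symbol at a place of $S'$ takes every value in $\mu$, and $S'$ is empty only if $R$ is totally imaginary. So we can choose $x_v,y_v\in K_v^*$ for $v\in S'$ with
\begin{equation}\label{recip}
\prod_{v\in\Sigma\cup S'}(x_v,y_v)_v=1.
\end{equation}
Choose $x_0\in K^*$ close to $x_v$ for $v\in\Sigma\cup S$, with the sign of $x_v$ at each real place, and integral at all other primes. Add to $\Sigma$ each further prime $\p$ of $R$ dividing $x_0$, with $(x_\p,y_\p)=(x_0,1)$. This preserves \eqref{recip}, and the numbers \eqref{four} are $\p$-integral near $(x_0,1)$. We may therefore assume that $x_0$ is a unit outside $\Sigma\cup S$.

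Let $\mathfrak m\subset\OO_K$ be a power of the product of the primes in $\Sigma\cup S$. We take it so high that, at these primes, a factor congruent to $1$ modulo $\mathfrak m$ is a $w$-th power and does not disturb the required approximation. Choose $\epsilon\in R^*$ of infinite order with $\epsilon\equiv1\bmod\mathfrak mR$. Put
\[
\mathfrak a=\prod_{\p\in\Sigma\cup S}\p^{{\rm ord}_\p(y_\p)},\qquad
\rho=(N\mathfrak a)^{-1}\prod_{v\text{ real}}{\rm sign}(y_v),
\]
where $\mathfrak a$ is a fractional ideal of $\OO_K$. Choose $\eta\in\{1,\epsilon\}$ with $\rho\eta\neq1$.

Let $\Lambda$ be the set of rational primes dividing $w\cdot N\mathfrak m\cdot{\rm disc}(K)$; it contains $2$. For $\ell\in\Lambda$, let $w_\ell$ be the least power of $\ell$ not dividing $w$. Put
\[
w'=\prod_{\ell\in\Lambda}w_\ell,\qquad D=dw'^2,\qquad r=3D.
\]
By Chebotarev's theorem there are $\pi_1,\dots,\pi_r\in\OO_K$, congruent to $1$ modulo $\mathfrak m$, which generate prime ideals whose norms are distinct rational primes $p_1,\dots,p_r\notin\Lambda$, and at which $\rho\eta-1$ is a unit.

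The completion of $\OO_K$ at $\pi_i$ is $\Z_{p_i}$. Some power of $\epsilon$ lies in $\prod_i(1+p_i\Z_{p_i})\cong\prod_i\Z_{p_i}$ and has only non-trivial components. As the $p_i$ are distinct, there is an $e\geq1$ with
\begin{equation}\label{closure}
\overline{\langle\epsilon\rangle}\supset\prod_{i=1}^r(1+p_i^e\Z_{p_i}).
\end{equation}

\emph{Step 2: a Chebotarev class.} Consider the following conditions on $y_0\in K^*$:
\begin{itemize}
\item $y_0/y_v\equiv1\bmod\mathfrak m$ at each $v\in\Sigma\cup S$, and $y_0/y_v>0$ at each real $v$;
\item $y_0\equiv\eta\bmod\pi_i^e$, and $y_0\equiv1$ modulo the other primes over $p_i$, for all $i$.
\end{itemize}
By weak approximation they have a solution $y_1$. For every prime $\q$ in the narrow ray class of $y_1\mathfrak a^{-1}$ modulo $\mathfrak m\prod_ip_i^e$, they then have a solution with $y_0\OO_K=\mathfrak a\q$. For such a prime, $N\q=\rho N_{K/\Q}(y_0)\equiv\rho\eta\bmod\pi_i$, so
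\begin{equation}\label{notpi}
p_i\nmid N\q-1\qquad(1\leq i\leq r).
\end{equation}
Let $F$ be the ray class field, and let $\tau_0\in{\rm Gal}(F/K)$ correspond to this ray class.

For $\ell\in\Lambda$ put $L_\ell=K(\zeta_{w_\ell},\pi_1^{1/w_\ell})$. This extension of $K$ is not abelian. Otherwise $K(\pi_1^{1/w_\ell})$ would be Galois of degree $w_\ell$, and so would contain $K(\zeta_{w_\ell})\neq K$. But the first of these fields is totally ramified at $\pi_1$, and the second is unramified there.

The field $F'=F(\zeta_{w'})$ is abelian over $K$. Hence the extensions $F'L_\ell/F'$ are non-trivial. They have $\ell$-power degree, so they are linearly disjoint. Extend $\tau_0$ to $F'$. Among its further extensions to $F'L_\ell$, at most one is trivial on $L_\ell$. So if $L$ is the compositum of the $L_\ell$ and $M=FL$, there is a $\tau\in{\rm Gal}(M/K)$ that extends $\tau_0$ and is non-trivial on every $L_\ell$. Let $\mathcal C$ be its conjugacy class.

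\emph{Step 3: the sieve.} Since $F/K$ is abelian and $L/K$ is Galois, ${\rm Gal}(M/L)$ is central in ${\rm Gal}(M/K)$. Together with $\tau$ it generates an abelian subgroup, whose fixed field has degree at most $[L:\Q]\leq D$. So Theorem~\ref{BV} applies with the number $D$ that was fixed before $r$.

Sift the numbers $N\q-1$, for $\q$ with Frobenius class $\mathcal C$ and $N\q\leq X$, by the primes $\ell<X^{1/r}$ outside $\Lambda\cup\{p_1,\dots,p_r\}$. These primes are unramified in $M$, so every product $m$ of them satisfies $M\cap\Q(\zeta_m)=\Q$. The sieve has densities $1/(\ell-1)$ and level $X^{1/D}=(X^{1/r})^3$. By the lower bound of the linear sieve \cite[Chapter~8]{HR}, $\gg X/(\log X)^2$ primes $\q$ survive.

Let $i(\q)$ be the index of $\langle\pi_1,\dots,\pi_r\rangle$ in $(\OO_K/\q)^*$. We discard the primes with $i(\q)\geq X^{1/r}$, which we count as in \cite{GM}. For them the subgroup has order at most $Y=X^{1-1/r}$. By the pigeonhole principle, $\q$ divides a non-zero number $\prod\pi_i^{a_i}-\prod\pi_i^{a_i'}$ with $0\leq a_i,a_i'\leq Y^{1/r}$ and $a_ia_i'=0$. There are $O(Y)$ such numbers, each with $O(Y^{1/r})$ prime divisors. So only $O(X^{1-1/r^2})$ primes are discarded.

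Fix one of the remaining primes $\q$, of large norm. The index $i(\q)$ divides $N\q-1$ and is less than $X^{1/r}$. By the sieve and \eqref{notpi}, all its prime factors lie in $\Lambda$. If $w_\ell$ divided $i(\q)$, then $\q$ would split completely in $L_\ell$, contrary to the choice of $\tau$. Hence $i(\q)\mid w$.

\emph{Step 4: conclusion.} Take $y_0$ as in Step 2 with $y_0\OO_K=\mathfrak a\q$. By \eqref{recip} and Hilbert reciprocity, $(x_0,y_0)_\q=1$. So $x_0$ is a $w$-th power modulo $\q$. As $i(\q)\mid w$, there are $a_i\geq0$ with
\[
x:=x_0\prod_i\pi_i^{a_i}\equiv1\bmod\q.
\]
By \eqref{closure} there is an integer $j$ such that $y:=y_0\eta^{-1}\epsilon^j\equiv1\bmod\prod_i\pi_i^{a_i}$. Outside $\Sigma\cup S$, the divisors of $x$ and $y$ are $\prod_i\pi_i^{a_i}$ and $\q$. So $x$ and $y$ have the required properties.
\end{proof}

\subsection{Products of five matrices}

Let $U$ and $u$ be as in Theorem~\ref{LG}, and let $F\supset K$ be a field. Let
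\[
X_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}\in\SL(F),\qquad c_i\neq0\qquad(1\leq i\leq5),
\]
and put $\alpha=-c_3c_5/c_4$ and $\beta=uc_1c_3/c_2$. For $t_1,\dots,t_5\in F$ put $X_i'=E(t_i)X_iE(-t_i)$. Let $m_j$ be the lower left entry of $M_j:=X_j'\cdots X_5'$, where $M_6=I$.

\begin{lemma}\label{pentagon}
For all $x,y\in F^*$ there is a unique $(t_1,\dots,t_5)\in F^5$ with
\[
X_1'X_2'X_3'X_4'X_5'=U,\qquad m_3=\alpha x,\qquad m_4=\beta y.
\]
The $t_i$ are rational functions of $x,y$ and the entries of the $X_i$, regular where $xyc_1\cdots c_5\neq0$. Suppose moreover that $F=K_\p$, that $X_i\in G_\p$, and that $\p\nmid u^2-1$.
\begin{enumerate}
\item If all $c_i$ are units and the numbers \eqref{four} lie in $R_\p$, then all $t_i$ lie in $R_\p$.
\item If exactly one $c_i$ is a non-unit, then there are $x,y\in K_\p^*$ for which all $t_i$ lie in $R_\p$.
\end{enumerate}
\end{lemma}

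\begin{proof}
Let $1\leq j\leq 4$, and let $(z,m_{j+1})^T$ be the first column of $M_{j+1}$. Then
\[
m_j=c_jz+(d_j-t_jc_j)m_{j+1},\qquad m_{j+2}=-c_{j+1}z+(a_{j+1}+t_{j+1}c_{j+1})m_{j+1}.
\]
Eliminating $z$ gives
\begin{equation}\label{rec}
(t_{j+1}-t_j)\,m_{j+1}=\frac{m_j-d_jm_{j+1}}{c_j}+\frac{m_{j+2}-a_{j+1}m_{j+1}}{c_{j+1}}.
\end{equation}
The first column of $M_1$ is $(u,0)^T$ if and only if $m_1=0$ and $m_2=-uc_1$. So we require
\[
(m_1,\dots,m_6)=(0,-uc_1,\alpha x,\beta y,c_5,0).
\]
For these values, \eqref{rec} determines the differences $t_{j+1}-t_j$. Conversely these differences produce the required values, since \eqref{rec} determines $m_4,\dots,m_1$ from $m_5$ and $m_6$. Then $M_1=UE(z')$ for some $z'$. Adding $t$ to all $t_i$ replaces $z'$ by $z'+(u^{-2}-1)t$, and exactly one $t$ makes this zero. This proves the first two assertions. It also shows that in (1) and (2) we only need the differences to be integral.

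In (1), the four differences are congruent modulo $R_\p$ to unit multiples of $x$, $(y-1)/x$, $(x-1)/y$ and $y$, in this order.

In (2), let $c_i$ be the non-unit. Then $a_i,d_i$ are units with $a_id_i\equiv1\bmod c_i$. We can prescribe $m_3$ and $m_4$ freely, and we take them to be units satisfying
\[
m_3=-ud_1c_2\ \text{ if }i=1,\qquad m_i=d_im_{i+1}\ \text{ if }i=2,3,4,\qquad m_4=a_5c_4\ \text{ if }i=5.
\]
Substitution in \eqref{rec} shows that the differences are integral.
\end{proof}

\begin{lemma}\label{symbol}
Let $F=K_\p$, and let the $t_i$ be as in Lemma~\ref{pentagon}. In the metaplectic group, conjugation by $(E(t_i),1)$ takes $(X_i,1)$ to $(X_i',1)$, and
\[
(X_1',1)\cdots(X_5',1)=\bigl(U,\ \omega_\p\cdot(x,y)_\p^{-1}\bigr).
\]
Here $\omega_\p$ is a product of Hilbert symbols of Laurent monomials in $-1,u,c_1,\dots,c_5$, given by an expression that does not depend on $\p$.
\end{lemma}

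\begin{proof}
By \eqref{cocycle}, $\sigma_\p(E(t),g)=\sigma_\p(g,E(t))=1$, which gives the first claim. The $\mu$-coordinate of the product is $\prod_{j=1}^4\sigma_\p(X_j',M_{j+1})$. Write $\doteq$ for equality up to symbols of monomials as above. We have $\sigma_\p(X_1',M_2)\doteq1$. From skew-symmetry and $(z,z)=(z,-1)$ we get
\begin{align*}
\sigma_\p(X_2',M_3)&=(m_2/c_2,\ m_2/m_3)\doteq(x,-uc_1/c_2),\\
\sigma_\p(X_3',M_4)&=(m_3/c_3,\ m_3/m_4)\doteq(x,-c_3/\beta)\,(x,y)^{-1}\,(y,\alpha/c_3),\\
\sigma_\p(X_4',M_5)&=(m_4/c_4,\ m_4/c_5)\doteq(y,-c_4/c_5).
\end{align*}
By the definitions of $\alpha$ and $\beta$, everything except $(x,y)^{-1}$ cancels.
\end{proof}

\subsection{The proof of Theorem~\ref{LG}}

Let $\Sigma_0$ be the finite set of primes that divide $w(u^2-1)$ or modulo which some $A_i$ is scalar. Let $\Gt_0$ be the quotient of $\Gt$ by $\prod_{\p\notin\Sigma_0}G_\p$. We are given a solution of $\prod_ih_iA_ih_i^{-1}=U$ in $\Gt_0$. As $\mu$ is finite, the following holds.
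\begin{itemize}
\item[$(*)$] If the $h_i$ are changed slightly and the equation still holds in $\prod_{\p\in\Sigma_0}G_\p$, then it still holds in $\Gt_0$.
\end{itemize}

\emph{Step 1: general position.} Fix $\p\in\Sigma_0$, and write the local solution as $g_1\cdots g_n=U$. We claim that, after an arbitrarily small change, no non-empty product of at most $n-3$ consecutive factors is upper triangular.

Suppose first that the $g_i$ all commute. Then they lie in $K_\p[U]$, so they are upper triangular with distinct eigenvalues. Conjugate $g_1$ by $E(z)$ for a small $z\neq0$. It then no longer commutes with $g_2$. The product becomes $UE(z')$ with $z'$ small, and conjugating all factors by a small $E(t)$ restores $U$. So we may assume that the $g_i$ do not all commute.

Let $\mathbf C_i$ be the geometric conjugacy class of $A_i$, a smooth irreducible surface. Points of $\mathbf C_i(K_\p)$ near $g_i$ are conjugate to $g_i$ by elements near $I$. By Lemma~\ref{smooth}, the fibre $V$ over $U$ of the product map $\prod_i\mathbf C_i\to\SL$ is smooth of dimension $2n-3$ at our point.

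For any $m\geq3$ of these classes, every fibre of the product map has dimension at most $2m-3$. At non-commuting tuples this again follows from Lemma~\ref{smooth}. The commuting tuples in a fibre form a set of dimension at most $2+(m-2)\leq2m-3$, because centralizers of non-central elements have dimension one.

Now fix $l$ consecutive positions, where $1\leq l\leq n-3$. The products of the corresponding classes form an infinite conjugation-invariant set, so they are not all upper triangular. Thus the $l$-tuples with upper triangular product have dimension at most $2l-1$. Given such a tuple, we can move its product to the right of the other factors by conjugating them. The other factors then lie in a fibre of dimension at most $2(n-l)-3$. So the points of $V$ that we wish to avoid lie in finitely many subvarieties of dimension at most $2n-4$. These cannot contain a $\p$-adic neighbourhood of our smooth point, which proves the claim.

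\emph{Step 2: approximation.} For $\p\in\Sigma_0$, group the factors as
\[
g_1\cdots g_{n-4},\quad g_{n-3},\quad g_{n-2},\quad g_{n-1},\quad g_n.
\]
By Step 1, these five matrices have non-zero lower left entries. So do $g_{n-1}g_n$ and $g_{n-2}g_{n-1}g_n=(g_1\cdots g_{n-3})^{-1}U$. Hence there are $x_\p,y_\p\in K_\p^*$ for which Lemma~\ref{pentagon}, applied to the five matrices, gives $t_1=\dots=t_5=0$.

Approximate the conjugating elements at $\Sigma_0$ by elements of $\Gamma$. We obtain
\[
X_1\in[A_1]\cdots[A_{n-4}],\qquad X_j\in[A_{n-5+j}]\quad(2\leq j\leq5)
\]
in $\Gamma$, with non-zero lower left entries $c_1,\dots,c_5$. We choose them in turn. By Lemma~\ref{split}(1), we can arrange that $c_j$ is a unit at the finitely many primes outside $\Sigma_0$ dividing $c_1\cdots c_{j-1}$. Apply Lemma~\ref{pentagon} to $X_1,\dots,X_5$ and $x_\p,y_\p$. If the approximation is close enough, the resulting $t_{i,\p}$ are small, and in particular lie in $R_\p$. By $(*)$, the conjugates of the $X_i$ by $(E(t_{i,\p}))_{\p\in\Sigma_0}$ have product $U$ in $\Gt_0$.

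Let $\Sigma$ consist of $\Sigma_0$ and the primes dividing $c_1\cdots c_5$. For $\p\in\Sigma\setminus\Sigma_0$, choose $x_\p,y_\p$ by Lemma~\ref{pentagon}(2). Then $t_{i,\p}\in R_\p$ for every $\p\in\Sigma$.

\emph{Step 3: reciprocity.} Suppose that $R$ is totally imaginary. Put $\iota_\p=\omega_\p(x_\p,y_\p)_\p^{-1}$ for $\p\in\Sigma$, and $\kappa_\p=s_\p(U)\prod_is_\p(X_i)^{-1}$ for $\p\nmid w$. By Lemma~\ref{symbol}, the $\mu$-coordinate of our equation in $\Gt_0$ reads
\[
\prod_{\p\mid w}\iota_\p\prod_{\p\nmid w}\kappa_\p=1.
\]
For $\p\in\Sigma$ with $\p\nmid w$, applying the section over $G_\p$ to the local equation gives $\kappa_\p=\iota_\p$. For $\p\notin\Sigma$ we have $\kappa_\p=1$, because the $c_i$ are units. So $\prod_{\p\in\Sigma}\iota_\p=1$. The entries of the symbols in $\omega_\p$ lie in $K^*$ and are units outside $\Sigma$, so $\prod_{\p\in\Sigma}\omega_\p=1$ by Hilbert reciprocity. Hence $\prod_{\p\in\Sigma}(x_\p,y_\p)_\p=1$.

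\emph{Step 4: the global solution.} In all cases Lemma~\ref{arith} now provides $x,y\in K^*$. The corresponding $t_i\in K$ are integral at the primes in $\Sigma$ by continuity, and at all other primes of $R$ by Lemma~\ref{pentagon}(1). Thus $t_i\in R$, and
\[
U=\prod_{i=1}^5E(t_i)X_iE(-t_i)\in[A_1]\cdots[A_n]
\]
holds in $\Gamma$.\qed

\section{Local rings and the proofs of Propositions~\ref{local} and~\ref{centre}}\label{sec_local}

In this section $q=q_\p$, and $\p$ also denotes the maximal ideal of $R_\p$. Conjugation by $\GL(R_\p)$ preserves $G_\p^0$, and it acts on $\widetilde G_\p$ fixing $\mu$. So we may assume that $A$, or its image in $G_\p$, is $E(t)J$. A direct calculation gives
\begin{equation}\label{traces}
{\rm tr}\bigl(A\cdot E(z)A^{-1}E(-z)\bigr)=2+z^2,\qquad
{\rm tr}\bigl(A\cdot E(z)AE(-z)\bigr)=t^2-2-z^2.
\end{equation}
If $q$ is odd and $z$ is a unit, the two factors in these products do not commute modulo $\p$. Indeed, $A$ is the only element of $\F_q[A]$ with the trace and the lower left entry of $A$.

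\begin{proof}[Proof of Proposition~\ref{local}]
Clearly $W_A(n,e)\subset A^eG_\p^0$. Let $g\in A^eG_\p^0$. For odd $q$, Lemma~\ref{smooth} and Hensel's lemma show that it suffices to factor $g$ modulo $\p$ with factors that do not all commute. Recall that elements of $\SL(\F_q)$ with the same trace, different from $\pm2$, are conjugate.

\emph{The case $q\notin\{2,3,5\}$.} By Lemma~\ref{split}, a product of any four letters contains all elements that are non-scalar modulo $\p$. The class of $A^{\pm1}$ has at least $q>2$ elements modulo $\p$, so it contains a $B$ with $gB^{-1}$ non-scalar modulo $\p$. Hence any five letters cover $G_\p$, which proves (2).

For (1), it remains to factor $\pm I$ in $\SL(\F_q)$, where $q\geq7$ is odd. Each of the conics $z^2+z'^2=\pm4$ has at least $q-1>4$ points, so it has a point with $zz'\neq0$. Let $e=0$, and take such a point with $z^2+z'^2=-4$. The first product in \eqref{traces} gives elements $B,B'$ with opposite traces different from $\pm2$. Then $I\in[B][B]$ and $-I\in[B][B']$. Let $e=\pm4$. If $t\neq\pm2$ in $\F_q$, then $A$ is conjugate to $A^{-1}$ modulo $\p$, and we are in the previous situation. Otherwise we argue in the same way with the second product in \eqref{traces} and $z^2+z'^2=4$.

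\emph{The case $q=3$.} The image of $G_\p^0$ in $\SL(\F_3)$ is the quaternion group $Q_8$, and $t=\pm1$ in $\F_3$. Take $z=1$ in \eqref{traces}. The first product has trace $0$. The square of its class is $Q_8$, which settles $e=0$. The second product is non-scalar of trace $1$, so it has order $6$, while $A^2$ has order $3$. Their two classes make up the coset $A^2Q_8$. So every element of $A^4Q_8$ is the second product times an element of $W_A(2,2)$. This settles $e=4$, and $e=-4$ follows by inversion. Part (2) follows from (1), since among six letters there are four with exponent sum in $\{0,\pm4\}$.

\emph{The case $q=5$.} Every element of $\SL(\F_5)$ is conjugate to its inverse. By \eqref{traces} with $z=2$, any two letters give the class $\mathcal D$ of trace $1$, with non-commuting factors. So it suffices to show that $\mathcal D^3=\SL(\F_5)$. By \eqref{traces} with $t=1$, the set $\mathcal D^2$ contains all elements of trace $0$ or $\pm1$. We need $B\in\mathcal D$ such that $gB$ has one of these traces. For scalar $g$, any $B$ will do. Otherwise take $g$ and $B$ with non-zero lower left entries. Then ${\rm tr}(gE(z)BE(-z))$ is a polynomial of degree two in $z$. It takes three values on $\F_5$, and one of them lies in $\{0,\pm1\}$.

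\emph{The case $q=2$.} We may assume $n=6$. We have $E(z)JE(z')\in[A]$ if $z+z'=t$, and $-E(z)JE(z')\in[A^{-1}]$ if $z+z'=-t$. Also $JE(z)J=-E_{21}(-z)$. So there is a sign $\varepsilon$, depending only on $e$, such that $\varepsilon W_A(6,e)$ contains every product
\begin{equation}\label{weight}
E(z_0)E_{21}(-z_1)E(z_2)E_{21}(-z_3)E(z_4)E_{21}(-z_5)E(z_6)
\end{equation}
whose \emph{weight} $\sum_iz_i$ equals $et$. The value of $\chi_\p$ on \eqref{weight} is its weight modulo $\p^2$. It follows that $\chi_\p(\varepsilon g)=et+\p^2$.

For a suitable $z_0$, the upper right entry $s$ of $E(-z_0)\varepsilon g$ is a unit. Then
\[
\varepsilon g=E(z_0)E_{21}(y)E(s)E_{21}(y')
\]
for some $y,y'$, and the weight of this expression is congruent to $et$ modulo $\p^2$. Let $\pi$ be a uniformizer, let $c\in\p$, and put $a=(s-c)/(1+\pi c)$. Then
\[
E(s)=E_{21}(-\pi c/s)\,E(a)\,E_{21}(\pi)\,E(c)\,E_{21}(-\pi a/s).
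\]
Substituting this gives an expression of the form \eqref{weight} for $\varepsilon g$, and changes the weight by
\[
-\pi(1+\pi/s)\,\frac{c(s-c)}{1+\pi c}.
\]
By Hensel's lemma, this takes every value in $\p^2$ as $c$ runs through $\p$. So we can make the weight equal to $et$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{centre}]
The Hilbert symbol of order $p$ is non-degenerate on $K_\p^*/K_\p^{*p}$, a space of dimension $[K_\p:\Q_p]+2\geq3$. So it is non-trivial on the hyperplane represented by $1+\p$. As $1+\p$ is a pro-$p$ group, there are $\lambda,\nu\in1+\p$ such that $(\lambda,\nu)_\p$ generates $\mu(p)$. Multiplying $\lambda$ by a $(q-1)$-th root of unity does not change this symbol.

Let $\nu_1,\nu_2$ be units with $1+\lambda\mid\nu_1-\nu_2$, where $\lambda\neq-1$. The matrix $Y_\lambda$ of \eqref{ylambda} commutes with
\[
Z(\nu_1,\nu_2)=\begin{pmatrix}\nu_1&-\lambda t(\nu_1-\nu_2)/(1+\lambda)\\0&\nu_2\end{pmatrix}\in\GL(R_\p).
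\]
On upper triangular matrices, \eqref{cocycle} reads $\sigma_\p(g,g')=(g_{11},g'_{22})_\p$. So conjugation by $Z(\nu_1,\nu_2)$ multiplies any lift of $Y_\lambda$ by $(\lambda,\nu_1/\nu_2)_\p$.

(1) Here $\lambda\in1+\p$ is a square and $1+\lambda$ is a unit. So $W_A(2,0)$ contains a lift of $Y_\lambda$. Conjugating it by the matrices $Z(\nu^j,\nu^{-j})\in G_\p$ gives a full coset of $\mu(p)$, as $p$ is odd. If $q\geq7$, multiply $\lambda$ by a root of unity to make it a regular square. Then $W_A(2,\pm2)$ contains a lift of $h(-\lambda)$, and we conjugate by $h(\nu^j)$ instead.

(2) We can arrange that $1+\lambda$ divides every element of $\p$. If $q\geq4$, multiply $\lambda$ by a non-trivial $(q-1)$-th root of unity. If $q=2$, the units outside $1+\p^2$ generate $R_\p^*$, so we can choose $\lambda$ among them. Then $1+\lambda$ is a uniformizer, since $K_\p\neq\Q_2$ forces $2\in\p^2$.

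By \eqref{traces}, $W_A(2,0)$ contains an element $B$ whose image $\bar B\in G_\p$ has trace $3$. The quadratic algebra $R_\p[\bar B]$ is unramified, so the determinant maps its units onto $R_\p^*$. Hence every $\GL(R_\p)$-conjugate of $\bar B$ is a $G_\p$-conjugate, and an element of $\GL(R_\p)$ maps $[B]$ to $\zeta[B]$ for some $\zeta\in\mu$. It follows that $W_B(2,0)\subset W_A(4,0)$ is invariant under $\GL(R_\p)$ and contains a lift of $Y_\lambda$, now formed with $t=3$. Conjugating by the matrices $Z(\nu^j,1)$ gives a coset of $\mu(2)$.

(3) We use the Weil representation \cite{Weil} of the double cover of $\SL(\Q_2)$ on Schwartz functions on $\Q_2$. Let $\mathbf e$ be an additive character of $\Q_2$ with kernel $\Z_2$. We can normalize the representation so that $-1\in\mu$ acts by $-1$, the lifts of $E(z)$ act by multiplication with $\pm\mathbf e(zx^2/8)$, and the lifts of $J$ act by multiples of the Fourier transform with kernel $\mathbf e(\pm xy/4)$. Let $\phi$ be the non-trivial character of $\Z_2^*$ modulo $4$, extended by zero. It is an eigenfunction of this Fourier transform. Since $x^2\equiv1\bmod8$ on its support, the lifts of $E(z)$, $z\in\Z_2$, multiply it by $\pm\mathbf e(z/8)$. So $\widetilde G_\p$ acts on $\mathbb C\phi$ by a character with the required properties.
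\end{proof}

\begin{remark}
If $R$ is totally imaginary and $2$ splits completely, the character $\psi$ in the proof of Proposition~\ref{completion} has order $8$ on $\Gamma$. In this case the abelianization of $\Gamma$ is therefore larger than the group $H$ given for it in \cite[Section~5.1]{Trost}. We use only the local statements of that section.
\end{remark}

\section{Normally generating subsets and the proofs of the lower bounds}\label{sec_lower}

As in \cite{KLM,Trost}, we make each generator responsible for a prime of its own. The gain comes from working modulo the square of that prime.

Let $q_\p\geq5$ be odd, and let $\pi\in\p\setminus\p^2$. Choose $Z\in\mathfrak{sl}_2(R/\p)$ with no eigenvalue in $R/\p$. Put $\varepsilon=-1$ if $q_\p=5$ and $\varepsilon=1$ otherwise. In $\SL(R/\p^2)$ define
\[
A_\p=\varepsilon E(1),\qquad g_\p=\varepsilon(I+\pi Z).
\]

\begin{lemma}\label{lowerlocal}
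If $g_\p$ is a product of $n$ conjugates of $A_\p^{\pm1}$, then $n\geq4$. If $q_\p=5$, then $n\geq6$.
\end{lemma}

\begin{proof}
A conjugate of $E(\pm1)$ has the form $I\pm\left(\begin{smallmatrix}-ac&a^2\\-c^2&ac\end{smallmatrix}\right)$. If it is upper triangular modulo $\p$, it is therefore upper triangular modulo $\p^2$. No conjugate of $g_\p$ is upper triangular. So the factors cannot have a common invariant line modulo $\p$.

Let $q_\p\neq5$ and $n\leq3$. Modulo $\p$, the factors are non-trivial unipotent matrices with product $I$. Two such matrices with different fixed lines have a product of trace different from $2$. So the factors have a common fixed line, a contradiction.

Let $q_\p=5$. Modulo $\p$, the element $A_\p$ has order $10$ in the binary icosahedral group $\SL(\F_5)$. We can embed this group in ${\rm SU}(2)$, the unit three-sphere, so that $A_\p$ and its inverse are at an angle of $36^\circ$ from $I$. The partial products then define a path from $I$ to $-I$ made of $n$ arcs of $36^\circ$. Hence $n\geq5$. If $n=5$, the path is a geodesic, so it lies in a one-parameter subgroup. Then the factors commute modulo $\p$ and have a common invariant line, which is again impossible.
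\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main}, \ref{odd} and~\ref{exact}]
Let $k\geq\max\{2,v(R)\}$, and let $f$ be the number of primes of norm $5$. Choose distinct primes $\p_1,\dots,\p_k$ of odd norm at least $5$, of which $\min\{k,f\}$ have norm $5$. By density there are $A_1,\dots,A_k\in\Gamma$ with
\[
A_i\equiv A_{\p_i}\bmod\p_i^2,\qquad A_i\equiv I\bmod\p_j^2\quad(j\neq i),
\]
and with residues at the primes of norm at most $3$ chosen so that the $\chi(A_i)$ generate $H$. Choose $A_1$ first. It is scalar modulo only finitely many further primes, and we require $A_2$ to be non-scalar modulo these. Then $T=\{A_1,\dots,A_k\}$ is admissible, so it normally generates $\Gamma$ by Section~\ref{sec_upper}.

Take $g\in\Gamma$ with $g\equiv g_{\p_i}\bmod\p_i^2$ for all $i$, and write it as a product of conjugates of the $A_i^{\pm1}$. Reducing modulo $\p_i^2$ and applying Lemma~\ref{lowerlocal}, we see that at least four factors come from $A_i$, and at least six if $\p_i$ has norm $5$. Therefore
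\[
\Delta_k(\Gamma)\geq4k+2\min\{k,f\}.
\]
If $k=1\geq v(R)$, the ring $H$ is additively cyclic, so $\{E(1)\}$ is admissible. Lemma~\ref{lowerlocal} at a prime of odd norm at least $7$ gives $\Delta_1(\Gamma)\geq4$.

It remains to attain $7k$. Let $K$ be a field of degree $k$ in which $2$ and $5$ split completely. Such a field is defined by a polynomial that is Eisenstein at $3$ and is $2$-adically and $5$-adically close to a split separable polynomial. Put $R=\OO_K[1/3]$. Let $\p_1,\dots,\p_k$ be the primes over $5$, and $\q_1,\dots,\q_k$ those over $2$. Then $H=(\Z/4\Z)^k$. In the construction above we may take $A_i\equiv E(1)\bmod\q_i^2$ and $A_i\equiv I\bmod\q_j^2$ for $j\neq i$. For $k=1$ we take the admissible set $\{-E(1)\}$ instead. Require in addition that $g\equiv E(1)\bmod\q_i$ for all $i$. The sign character of $\SL(R/\q_i)\cong S_3$ shows that the number of factors coming from $A_i$ is odd. It is at least six, hence at least seven, and $\|g\|_T\geq7k$.
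\end{proof}

\section{Closing remarks}

We have not determined $\Delta_k(\SL(R))$ exactly for all $R$ and $k$. Two questions remain. The first is local: we bound the contribution of the primes over $2$, and of the roots of unity in the totally imaginary case, but we do not compute it for each ring.

The second is whether the summand $2$ in Theorems~\ref{odd} and~\ref{finite} can be dropped. For instance, we expect that $\Delta_k(\SL(\Z[1/10]))=4k$ for large $k$, but we cannot exclude $4k+1$ or $4k+2$. A natural route would be a version of Theorem~\ref{LG} for non-triangular $U$. Our proof needs the eigenvalue $u\in R^*\setminus\{\pm1\}$ in Lemma~\ref{pentagon}, where it makes the last equation linear.

\end{document}
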